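\documentclass[aps,pre]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Comment on attraction to the Ott--Antonsen manifold:\\
singular frequency distributions, sharp rates, and echoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Reference \cite{OHA} (called OHA below), extending Ref.~\cite{OA1}, proved
that a large population of sinusoidally forced phase oscillators relaxes, in
a weak sense, to the reduced manifold $M$ of Ref.~\cite{OA2}. It assumed that
the frequency distribution $g$ and the initial condition are analytic in a
strip, and it attributed the relaxation to phase mixing. Here we show that
the deciding property is whether $g$ looks uniform under magnification. We
call such a distribution \emph{flat}, and we obtain four results.
(1) If $g$ is flat at almost every point, then $M$ attracts, uniformly over
all forcings. This covers every integrable density and also some singular
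measures.
(2) When $g$ has a density, the initial condition can be any measure that
gives no weight to one exceptional curve.
(3) The worst-case rate of attraction is bounded above and below in terms of
$g$ alone, which identifies the distributions with any given algebraic or
exponential rate.
(4) Conversely, flatness in measure is necessary. Without it, an arbitrarily
weak forcing that dies out in time can prevent attraction, even though the
free population may phase mix.

Later work on attraction has treated analytic data with an exponential rate
\cite{DF}, parameter-dependent oscillators \cite{PD}, the Lorentzian case with
noise \cite{CP}, and Stuart--Landau oscillators under the strip hypothesis of
OHA \cite{Tok}. Engelbrecht and Mirollo \cite{EM} showed that $M$ does not
attract in the strong topology, but that the order parameter relaxes for
suitable mixtures of Poisson kernels. The closest result without analyticity
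that we know is in spectral theory. It is the value distribution theorem of
Breimesser and Pearson \cite{BP} (see also \cite{Rem}), whose argument gives,
in essence, attraction for an integrable density and initial phases that do
not depend on frequency. That argument pairs weak-$*$ convergence in
$L^\infty$ with the density, and so does not reach singular $g$. We work
instead at a scale that depends on the frequency, a device taken from
Ref.~\cite{JL}. Magnifications of a measure play a related role in
Ref.~\cite{ELW}, where the measure is the spectral measure of the equation.
Here $g$ is unrelated to the equation.

We first fix the setting. Each phase obeys
$\dot\theta=\omega+\mathrm{Im}(He^{-i\theta})$, so that $z=e^{i\theta}$ obeys
\begin{equation}
\dot z=i\omega z+\tfrac12\,(H-H^*z^2).
\label{ric}
\end{equation}
The forcing $H(t)$ is any locally bounded measurable function. In particular
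it may be the one generated by the coupling. Let $Z(z,\omega,t)$ be the
solution of (\ref{ric}) that starts from $z$, and let $\alpha=Z(0,\omega,t)$.
Uniformly distributed phases evolve into the Poisson kernel with moments
$\alpha^n$, which lies on $M$. Write the initial distribution as
$F_0=\mu_\omega(d\theta)\,g(d\omega)$, where $g$ and the $\mu_\omega$ are
probability measures, and put
\begin{equation}
\Delta_n(t)=\int\left[Z(e^{i\theta},\omega,t)^n-\alpha(\omega,t)^n\right]dF_0 .
\label{Delta}
\end{equation}
In Fourier modes, the attraction condition [Eq.(2) of OHA] says that
$\Delta_n(t)\to0$ for every $n\ge1$. The error in the order parameter is
$\Delta_1$.

For $x$ in the support of $g$, let $I=I_{x,\rho}=(x-\rho,x+\rho)$ and
\begin{equation}
\kappa(x,\rho)=\sup_{J\subset I}
\left|\frac{g(J)}{g(I)}-\frac{|J|}{|I|}\right| ,
\end{equation}
where $J$ runs over intervals. We say that $g$ is \emph{flat} if
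$\kappa(x,\rho)\to0$ as $\rho\to0$ for $g$-almost every $x$, and \emph{flat in
measure} if this convergence holds in $g$-measure. Every integrable density is
flat, by the Lebesgue differentiation theorem. There are also singular flat
measures, such as the one constructed by Freedman and Pitman \cite{FP}. A
function of $\omega$ has \emph{spectrum} in $S$ if it is a superposition of
the $e^{i\omega s}$ with $s\in S$, in the sense of distributions. Let
${\cal N}(S)$ be the supremum of $|\int q\,dg|$ over continuous $q$ with
$|q|\le1$ and spectrum in $S$. Our results are as follows.

\medskip\noindent\textbf{Result 1.} \emph{Let $g$ be flat. Suppose that almost
every $\mu_\omega$ has no atoms, or that $\mu_\omega$ does not depend on
$\omega$. Then $\sup_H|\Delta_n(t)|\to0$ as $t\to\infty$, for every $n$.}

\medskip\noindent\textbf{Result 2.} \emph{For each $H$ there is a set
$\Gamma_H$, containing at most one phase at each frequency, such that
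$\limsup_{t\to\infty}|\Delta_n(t)|\le2F_0(\Gamma_H)$ for every $F_0$ whose
frequency distribution has a density.}

\medskip\noindent\textbf{Result 3.} \emph{For any $g$, let $E(t)$ be the
supremum of $|\Delta_n(t)|$ over $n$, $H$, and all initial phase distributions
that do not depend on $\omega$. Then, for $t>0$,}
\begin{equation}
\tfrac18\,{\cal N}\big((t,2t)\big)\le E(t)\le2\,{\cal N}\big([t,\infty)\big).
\label{rate}
\end{equation}
\emph{For $b>0$, $E(t)=O(t^{-b})$ if and only if $g$ has a density in the
Besov space $B^b_{1,\infty}$. Also, $E(t)=O(e^{-\sigma't})$ for all
$\sigma'<\sigma$ if and only if $g$ has a density analytic in
$|\mathrm{Im}\,\omega|<\sigma$ whose $L^1$ norms on horizontal lines are
bounded in each smaller strip.}

\medskip\noindent\textbf{Result 4.} \emph{Suppose that $g$ is not flat in
measure, and let $\mu_\omega=(1+\cos\theta)\,d\theta/2\pi$. There is $a>0$
such that, for every $\epsilon>0$, some smooth $H$ with $|H|\le\epsilon$ and
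$H(t)\to0$ gives $\limsup_{t\to\infty}|\Delta_1(t)|\ge a$.}

\medskip
All four proofs use the M\"obius form of the flow \cite{MMS}. Let
$U(t,s;\omega)$ be the propagator from time $s$ to time $t$ of
\begin{equation}
\frac{d}{dt}\begin{pmatrix}u\\v\end{pmatrix}
=\frac12\begin{pmatrix}i\omega&H\\H^*&-i\omega\end{pmatrix}
\begin{pmatrix}u\\v\end{pmatrix},
\qquad U=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad\det U=1 .
\end{equation}
Unless stated otherwise the entries refer to $s=0$, and then
$Z=(Az+B)/(Cz+D)$. For real $\omega$ we have $A=D^*$, $B=C^*$ and
$\|U\|=|C|+|D|$. For $y=\mathrm{Im}\,\omega\ge0$, differentiation gives
\[
\partial_t(|v|^2-|u|^2)=y(|u|^2+|v|^2),\qquad
-\partial_s(|D|^2-|C|^2)=y(|C|^2+|D|^2).
\]
The first identity shows that $|Z|\le1$ for $|z|\le1$. Averaging
$|Az+B|^2\le|Cz+D|^2$ over $|z|=1$ then gives
$\|U\|^2\le2(|C|^2+|D|^2)$, for every $s\le t$. Hence
\begin{equation}
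|D|^2-|B|^2\ge e^{yt},\qquad
|D|^2-|C|^2\ge\max\{e^{yt},\,1+yL(\omega)\},\qquad
L(\omega)=\frac12\int_0^t\|U(t,s;\omega)\|^2ds\ge\frac t2 .
\label{basic}
\end{equation}
Fix $|z|\le1$ and put $\phi(\omega)=Z^n-\alpha^n$. Since
$Z-\alpha=z/[D(Cz+D)]$, we have for $y\ge0$
\begin{equation}
|\phi|\le2,\qquad
|\phi|\le\frac{2n}{|D|^2-|C|^2}\le
2n\min\left\{e^{-yt},\frac1{yL(\omega)}\right\}.
\label{phi}
\end{equation}
Thus $e^{-i\omega t}\phi$ is bounded and analytic in the upper half-plane, so
$\phi$ has spectrum in $[t,\infty)$. The same holds for
$\partial_zZ(0,\omega,t)=D^{-2}$, which has modulus at most $1$.

To prove Result 1, we show that near a real frequency $x$ the function $\phi$
oscillates on the scale $1/L(x)$, and not faster. The matrix
$V(s)=U(t,s;\omega')U(t,s;\omega)^{-1}$ satisfies $V(t)=1$ and
$\|\partial_sV\|\le\frac12|\omega'-\omega|\,\|U(t,s;\omega)\|^2\|V\|$.
Gronwall's inequality therefore gives, for all complex $\omega$ and $\omega'$,
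\begin{equation}
L(\omega')\le L(\omega)\exp\{2|\omega'-\omega|L(\omega)\}.
\label{gron}
\end{equation}
Fix $0<\eta<1$, and set $Y=\exp(\eta^{-2})$, $\rho=\rho(x)=Y/L(x)$ and
$I=I_{x,\rho}$. Let $J\subset I$ be an interval. If $\omega$ lies at height
$\eta\rho$ above $\bar I$, then $|\omega-x|\le2\rho$. With
$\Lambda=\rho L(\omega)$, Eq.(\ref{gron}) gives
$Y\le\Lambda e^{4\Lambda}\le e^{5\Lambda}$. Hence
$yL(\omega)=\eta\Lambda\ge1/(5\eta)$, and $|\phi(\omega)|\le10n\eta$ by
(\ref{phi}). Cauchy's theorem on the rectangle of height $\eta\rho$ over $J$
yields
\begin{equation}
\left|\int_J\phi\,d\omega\right|\le4\eta\rho+20n\eta\rho\le12n\eta\,|I| .
\label{cancel}
\end{equation}
For real $\omega$, the derivative of the flow map from time $s$ to time $t$ is
bounded on the closed disk by $(|D|-|C|)^{-2}=\|U(t,s;\omega)\|^2$. Variation
of constants in (\ref{ric}) then gives $|\partial_\omega Z|\le2L(\omega)$. By
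(\ref{gron}), the total variation of $\phi$ on $I$ is at most $8nYe^{2Y}$.
Integrating by parts against the difference of the normalized measures
$g/g(I)$ and $d\omega/|I|$, we obtain
\begin{equation}
\left|\int_J\phi\,dg\right|\le
\left[12n\eta+(2+8nYe^{2Y})\,\kappa(x,\rho)\right]g(I).
\label{local}
\end{equation}

Now $\rho(x)\le2Y/t$, whatever $H$ is. Since $g$ is flat, for all large $t$
there is a compact set $K$ with $g(K)\ge1-\eta$ on which
$(2+8nYe^{2Y})\kappa(x,\rho')\le\eta$ for every $\rho'\le2Y/t$. (As $\kappa$
is left continuous in $\rho'$, only rational $\rho'$ matter, so this condition
is measurable.) Take a minimal finite cover of $K$ by intervals
$I_{x,\rho(x)}$ with $x\in K$. No point lies in three of them. Order them from
left to right and remove from each its overlap with the preceding one. This
leaves disjoint intervals, and (\ref{local}) applies to their intersections
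with any interval $J\subset\mathbb R$. Summing gives
$|\int_J\phi\,dg|\le2\eta+26n\eta$. Therefore
\begin{equation}
\sup_{H,\;|z|\le1,\;J}\left|\int_J(Z^n-\alpha^n)\,dg\right|\to0
\qquad(t\to\infty).
\label{core}
\end{equation}
This proves Result 1 when $\mu_\omega$ does not depend on $\omega$. It also
proves it when $F_0=f\,d\theta\,dg$. Indeed, $\Delta_n$ is a linear functional
of $f\in L^1(d\theta\,dg)$ of norm at most $2$, and the products
$f_1(\theta)1_J(\omega)$, to which (\ref{core}) applies, span a dense
subspace.

For general $\mu_\omega$, put $\beta=C/D$. For real $\omega$ and $|z|=1$ we
have $|D|^{-2}=1-|\beta|^2\le2|1+\beta z|$. So for $0<\lambda<1$,
\begin{equation}
|Z(z)-Z(\lambda z)|
=\frac{(1-\lambda)|D|^{-2}}{|1+\beta z|\,|1+\lambda\beta z|}
\le\frac{2(1-\lambda)}{|1+\lambda\beta z|}\le2 .
\label{smooth}
\end{equation}
Replacing $e^{i\theta}$ by $\lambda e^{i\theta}$ in (\ref{Delta}) amounts to
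convolving $\mu_\omega$ with a Poisson kernel, which returns us to the case
just treated. The error is at most $n$ times the $F_0$-integral of
(\ref{smooth}). Outside an arc of length $O(\delta)$, the bound in
(\ref{smooth}) is at most $2(1-\lambda)/\delta$. If $\mu_\omega$ has no atoms,
the $\mu_\omega$-integral therefore tends to zero as $\lambda\to1$, uniformly
in $|\beta|\le1$. Dominated convergence in $\omega$ completes the proof of
Result 1.

For Result 2, fix $H$ and write $\beta_t$ for $\beta$ at time $t$. If $t'>t$
and $\tilde\beta$ is the corresponding ratio for $U(t',t;\omega)$, then
$\beta_{t'}-\beta_t=\tilde\beta/[D(\tilde\beta B+D)]$. By (\ref{basic}) this
is at most $2e^{-yt}$ in modulus. So $\beta_t$ converges in the upper
half-plane to an analytic function $\beta_\infty$ with $|\beta_\infty|\le1$.
Use its boundary values to define
\[
\Gamma_H=\{(\theta,\omega):\ 1+\beta_\infty(\omega)e^{i\theta}=0\}.
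\]
Poisson kernels span a dense subspace of $L^1(\mathbb R)$, so
$\beta_t^k\to\beta_\infty^k$ weak-$*$ in $L^\infty(\mathbb R)$ for every $k$.
Since $\mathrm{Re}(1+\lambda\beta_tz)\ge1-\lambda$, summing a geometric series
gives
\[
\int\frac{(1-\lambda)^2}{|1+\lambda\beta_tz|^2}\,dF_0
\le\mathrm{Re}\int\frac{1-\lambda}{1+\lambda\beta_tz}\,dF_0
\ \longrightarrow\
\mathrm{Re}\int\frac{1-\lambda}{1+\lambda\beta_\infty z}\,dF_0
\qquad(t\to\infty).
\]
As $\lambda\to1$, the last expression tends to $F_0(\Gamma_H)$. By
(\ref{smooth}) and Result 1, the part of $F_0$ off $\Gamma_H$ thus contributes
$o(1)$ to $\Delta_n$. The part on $\Gamma_H$ contributes at most
$2F_0(\Gamma_H)$, which proves Result 2. The exception cannot be removed. Take
$H=1$, place the oscillators with $|\omega|<1$ at their unstable fixed points,
and distribute the others uniformly. Then
$\Delta_1\to-2\int_{-1}^1\sqrt{1-\omega^2}\,dg$.

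Results 3 and 4 require us to design forcings. We use the following statement,
whose existence part is a standard fact of inverse scattering. We include a
proof because the bound on $H$ is essential.

\medskip\noindent\textbf{Lemma.} \emph{If $c\in L^1(\mathbb R)$ has spectrum in
$[0,\tau]$, there is a forcing on $[0,\tau]$ such that}
\begin{equation}
e^{i\omega\tau/2}C(\tau,0;\omega)=c(\omega),\qquad
|H|\le\pi^{-1}(1+\|c\|_\infty^2)\,\|c\|_1 .
\label{synth}
\end{equation}

\noindent
The entry $D$ is then determined as well. The Dyson series shows that
$d=e^{i\omega\tau/2}D$ has spectrum in $[0,\tau]$, is bounded in the upper
half-plane, and tends to $1$ at $i\infty$. Also $|d|\ge1$ there, by
(\ref{basic}). Hence, on the real axis,
\begin{equation}
d=\exp(\ell+i\tilde\ell),\qquad\ell=\tfrac12\log(1+|c|^2),
\label{outer}
\end{equation}
where $\tilde\ell$ is the Hilbert transform of $\ell$.

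To prove the lemma we begin with its discrete version, using Schur's layer
stripping algorithm (see \cite{TT}). For $|\gamma|<1$ let
\[
P(\gamma)=\frac1{\sqrt{1-|\gamma|^2}}
\begin{pmatrix}1&\gamma\\\gamma^*&1\end{pmatrix},\qquad
R=\begin{pmatrix}\zeta&0\\0&1\end{pmatrix},\qquad
W_k=P(\gamma_k)R\cdots P(\gamma_1)R\,P(\gamma_0).
\]
The bottom row $(c_k,d_k)$ of $W_k$ consists of polynomials in $\zeta$ of
degree at most $k$. On $|\zeta|=1$ the top row is $\zeta^k(d_k^*,c_k^*)$, and
$\det W_k=\zeta^k$. By induction, $d_k(0)>0$ and the coefficient of $\zeta^k$
in $c_k$ is $\gamma_k^*d_k(0)$.

Let $\hat c$ be any polynomial of degree at most $N$. By the Fej\'er--Riesz
theorem there is a polynomial $\hat d$ of degree at most $N$, with no zeros in
the closed disk, such that $\hat d(0)>0$ and $|\hat d|^2=1+|\hat c|^2$ on the
circle. With $\gamma_0^*=\hat c(0)/\hat d(0)$, the row
$(\hat c,\hat d)P(-\gamma_0)R^{-1}$ is a pair of the same kind with $N-1$ in
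place of $N$. (Its first entry has degree at most $N-1$, and the coefficient
of $\zeta^N$ in the identity between the squared moduli shows that the second
does too.) Iterating, we find $\gamma_0,\dots,\gamma_N$ with
$(c_N,d_N)=(\hat c,\hat d)$.

To bound $\gamma_k$, put $\hat\beta=\hat c/\hat d$ and
$r=\max|\hat\beta|<1$. The row $(\hat c,\hat d)W_k^{-1}$ has the form
$(\zeta c',d')$ with polynomials $c'$ and $d'$. On the circle this reads
\[
\hat\beta d_k-c_k=\zeta^{k+1}c'/\hat d,\qquad
d_k^*-\hat\beta c_k^*=d'/\hat d .
\]
So $c_k$ is the projection of $\hat\beta d_k$ onto the powers
$\zeta^0,\dots,\zeta^k$, and $d_k^*-d_k(0)$ is the projection of
$\hat\beta c_k^*$ onto the negative powers. Put $e=d_k/d_k(0)-1$. In the
normalized norms of the circle,
$\|e\|_2\le r\|\hat\beta(1+e)\|_2\le r\|\hat\beta\|_2+r^2\|e\|_2$. Since
$\gamma_k^*$ is a Fourier coefficient of $\hat\beta(1+e)$,
\begin{equation}
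|\gamma_k|\le\|\hat\beta\|_1+\frac{r\|\hat\beta\|_2^2}{1-r^2}
\le\frac{\|\hat\beta\|_1}{1-r^2}
\le(1+\|\hat c\|_\infty^2)\|\hat c\|_1 .
\label{gamma}
\end{equation}

Now take $\delta=\tau/N$, $\zeta=e^{i\omega\delta}$ and
$\hat c=\sum_mc(\omega+2\pi m/\delta)$. By Poisson summation, $\hat c$ is a
polynomial of degree at most $N$ with $\hat c(0)=0$, so $\gamma_0=0$. Moreover
$\|\hat c\|_1\le\delta\|c\|_1/2\pi$. Since $c$ and its derivative are
integrable (Bernstein's inequality), $\hat c-c\to0$ uniformly on
$|\omega|\le\pi/\delta$ as $N\to\infty$. Put $H_N=2\gamma_k/\delta$ on
$((k-1)\delta,k\delta]$. By (\ref{gamma}), $H_N$ obeys the bound in
(\ref{synth}) up to $o(1)$. For fixed $\omega$, the matrix
$e^{i\omega\delta/2}U$ across the $k$th step is $P(\gamma_k)R+O(\delta^2)$, so
$e^{i\omega\tau/2}U(\tau,0;\omega)=W_N+O(\delta)$. A subsequence of the $H_N$
converges weak-$*$ in $L^\infty$, and the Dyson series converges term by term
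along it. The limit satisfies (\ref{synth}), and the lemma is proved.

We next use the lemma to produce an echo (compare the two-pulse echoes of
Ref.~\cite{Echo}). Let $w$ be integrable, with $0\le w\le1$ and spectrum in
$[-\sigma,\sigma]$. Let $d_0$ be the function (\ref{outer}) for
$c=e^{i\omega\sigma}w$. It has spectrum in $[0,2\sigma]$, and
$|d_0|^2=1+w^2$. Let $|p|\le1$, with spectrum in $[3\sigma,\tau-4\sigma]$, and
for complex $|\xi|\le\frac14$ put
\[
d=d_0\,(1+\xi w^2p).
\]
This function has spectrum in $[0,\tau]$. It is bounded, with bounded
reciprocal, in the upper half-plane, and it tends to $1$ at $i\infty$. On the
real axis, $0\le|d|^2-1\le3w^2$. An entire function of exponential type $\tau$
that is bounded and nonnegative on the real axis is the squared modulus there
of an entire function of type $\tau/2$ (Theorem 7.5.1 of \cite{Boas}). Hence
$|d|^2-1=|c|^2$ for some $c$ with spectrum in $[0,\tau]$, and
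$|c|\le\sqrt3\,w$. By the lemma and (\ref{outer}), some forcing on $[0,\tau]$
with $|H|\le3\|w\|_1$ has $D^{-2}=e^{i\omega\tau}d^{-2}$. For any finite
complex measure $\nu$, the integral of $e^{i\omega\tau}d^{-2}$ is analytic in
$\xi$. Cauchy's estimate for its derivative at $\xi=0$ shows that one of these
forcings satisfies
\begin{equation}
\left|\int D^{-2}\,d\nu\right|\ge
\frac12\left|\int e^{i\omega\tau}d_0^{-2}w^2p\,d\nu\right| .
\label{echo}
\end{equation}

We can now prove Result 3. The upper bound in (\ref{rate}) holds because
$|\phi|\le2$ and $\phi$ has spectrum in $[t,\infty)$. For the lower bound,
note that the initial phase density $(1+\cos\theta)/2\pi$ gives
\begin{equation}
\Delta_1(t)=\frac12\int\partial_zZ(0,\omega,t)\,dg=\frac12\int D^{-2}\,dg .
\label{cos}
\end{equation}
Given $|q|\le1$ with spectrum in $(t,2t)$, apply (\ref{echo}) with $\nu=g$,
$\tau=t$, $p=e^{-i\omega t}q$ and
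$w=\sin^2(\sigma\omega/2)/(\sigma\omega/2)^2$. This is allowed for small
$\sigma$, since the spectrum of $q$ is closed. By scaling, $d_0^{-2}w^2$ tends
boundedly to a constant of modulus $\frac12$ as $\sigma\to0$. Hence
$E(t)\ge\frac18|\int q\,dg|$, which gives (\ref{rate}).

The characterizations of the rates follow from two inequalities. First,
${\cal N}([t,\infty))$ is at most the total variation distance from $g$ to any
integrable function with spectrum in $(-t,t)$. Second, by duality,
$\|g*\psi\|_1\le\|\psi\|_1\,{\cal N}(S)$ if $\psi\in L^1$ has spectrum in $S$
or in $-S$. Apply these to a Littlewood--Paley decomposition of $g$, fine
enough that each high-frequency piece has spectrum in some $\pm(t,2t)$. Then
$E(t)=O(t^{-b})$ exactly when those pieces have $L^1$ norm $O(t^{-b})$, and
this is the definition of $B^b_{1,\infty}$. If $E$ decays exponentially, use
instead pieces with spectrum in $(k-1,k+1)$. Continuation to height $y$
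multiplies their $L^1$ norms by at most $e^{(|k|+1)|y|}$, so their sum is
analytic in the stated strip. The reverse implication follows by shifting the
contour in $\int q\,dg$. This proves Result 3.

Turning to Result 4, we first show that ${\cal N}([T,3T/2])\to0$ forces $g$ to
be flat in measure. For a Schwartz function $\psi$, let
\[
g_{x,\rho}(\psi)=\frac1{g(I_{x,\rho})}
\int\psi\left(\frac{\omega-x}\rho\right)g(d\omega).
\]
Divide the line into half-open cells of length $\rho$. Each $I_{x,\rho}$
contains the cell of $x$. Choosing a maximizing point $x_j$ in each closed
cell and suitable phases $e_j$, we get
\[
\int|g_{x,\rho}(\psi)|\,g(dx)\le\int q\,dg,\qquad
q(\omega)=\sum_je_j\,\psi\left(\frac{\omega-x_j}\rho\right).
\]
Here $|q|\le\mathrm{const}\,\|\psi\|_*$, where
$\|\psi\|_*=\sup(1+|u|)^{3/2}|\psi(u)|$. If $\psi$ has compact spectrum not
containing $0$, it is a finite sum of pieces with spectra in intervals
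$\pm[s,3s/2]$. So the left side tends to zero with $\rho$. The same then holds
for every $\psi\in C_c^\infty$ of integral zero, because such a $\psi$ is a
$\|\cdot\|_*$-limit of functions of the preceding kind. Indeed, its part above
a smooth high-frequency cutoff tends to zero in the Schwartz space. Its part
below a smooth cutoff at frequency $\lambda$ is
$O(\lambda^2(1+\lambda|u|)^{-2})$, and so has norm $O(\lambda^{1/2})$.

Fix $\psi_0\in C_c^\infty(-1,1)$ with $0\le\psi_0\le1$ and $\int\psi_0=1$, so
that $0\le g_{x,\rho}(\psi_0)\le1$. We have shown that
$g_{x,\rho}(\psi)-g_{x,\rho}(\psi_0)\int\psi\to0$ in measure for every
$\psi\in C_c^\infty$. Bounding from above and below extends this to indicator
functions of bounded intervals. The interval $(-1,1)$ gives
$g_{x,\rho}(\psi_0)\to\frac12$, and a finite grid of intervals then gives
$\kappa\to0$ in measure, as claimed.

Under the hypothesis of Result 4 there is thus $a_0>0$ with
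${\cal N}([T,3T/2])>a_0$ for arbitrarily large $T$. The absolutely continuous
part of $g$ is an $L^1$ limit of functions with bounded spectrum. It therefore
contributes $o(1)$, as $T\to\infty$, to the integral of any function bounded
by $1$ with spectrum in $[T,\infty)$. Fix $\eta$ small compared with $a_0$,
and a compact set $K$ of Lebesgue measure zero that carries all but $\eta$ of
the singular part of $g$. For arbitrarily large $T$ there is then a function
$q$ with
\begin{equation}
|q|\le1,\qquad\mbox{spectrum in }[T,3T/2],\qquad
\left|\int_Kq\,dg\right|\ge a_0-2\eta .
\label{q}
\end{equation}
Suppose that $H$ has been chosen up to some time, and let $\epsilon'>0$. We
continue it in two steps, keeping $|H|\le\epsilon'$.

The first step makes $|\alpha|\le\eta$ on $K$. Choose $r$ with
$\max_K|\alpha|<r<1$. A further forcing with ratio $\beta=C/D$ changes
$|\alpha|$ into $|\alpha+\beta^*|/|1+\beta\alpha|$, so we need
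$\beta\approx-\alpha^*$ on $K$. Since $K$ is a compact null set, the theorems
of Rudin--Carleson and Fatou (Chapter 6 of \cite{Hoff}) provide functions
$\beta_0$ and $\chi$, analytic in the upper half-plane and continuous on its
closure, such that $\beta_0=-\alpha^*$ and $\chi=1$ on $K$, $|\beta_0|\le r$
everywhere, and $|\chi|<1$ off $K$. Put
\[
\beta_1(\omega)=(\beta_0\chi^m)(\omega+iy)\,(1-i\omega/\Omega)^{-2}.
\]
Take $\Omega$ large, then $m$ large, then $y>0$ small. This makes both
$\max_K|\beta_1+\alpha^*|$ and $\|\beta_1\|_1$ as small as we wish, while
$|\beta_1|\le r$. Let $d=\exp(\ell+i\tilde\ell)$ with
$\ell=-\frac12\log(1-|\beta_1|^2)$, and let $c=\beta_1d$. Then (\ref{outer})
holds, $|c|\le|\beta_1|/\sqrt{1-r^2}$, and $c$ lies in the Sobolev space
$W^{1,2}$ and has spectrum in $[0,\infty)$. Its Fej\'er means have bounded
spectrum and no larger $L^1$ and $L^\infty$ norms, and they converge to $c$ in
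$W^{1,2}$. The Hilbert transform is bounded on $W^{1,2}\subset L^\infty$, so
the associated functions (\ref{outer}) converge uniformly to $d$. The lemma,
applied to a Fej\'er mean of high order, gives a forcing with
$|H|\le\epsilon'$ and with $C/D$ as close to $\beta_1$ as we wish. This
completes the first step.

The second step is an echo. Let $h=\partial_zZ(0,\omega,t)$ at the end of the
first step, so that $|h|=1-|\alpha|^2=1+O(\eta)$ on $K$. Here and below the
constants in $O(\eta)$ are absolute. Let $w$ be a Fej\'er mean of a continuous
bump function around $K$, chosen so that $0\le w\le1$, $w\ge1-\eta$ on $K$,
and $3\|w\|_1\le\epsilon'$. On $K$, the continuous function $hd_0^{-2}w^2$ has
modulus $\frac12+O(\eta)$. By another Fej\'er approximation there is a
function $p_0$ with bounded spectrum and $|p_0|\le1$ such that
$p_0hd_0^{-2}w^2=\frac12+O(\eta)$ on $K$. Now take $q$ from (\ref{q}), and set
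$\tau=4T/5$ and $p=e^{-i\omega\tau}qp_0$. The spectrum of $p$ lies within a
fixed distance of $[T/5,7T/10]$, and hence in $[3\sigma,\tau-4\sigma]$ when
$T$ is large. Equation (\ref{echo}) with $\nu=h\,g|_K$ gives a forcing of
duration $\tau$ with
\[
\left|\int_KhD^{-2}\,dg\right|\ge\frac{a_0}4-O(\eta).
\]
At the end of this step, the chain rule shows that $\partial_zZ(0,\omega,t)$
equals $h(C\alpha+D)^{-2}$, which is $hD^{-2}+O(\eta)$ on $K$. It is bounded
by $1$ and has spectrum in $[\tau,\infty)$, so its integral off $K$ is at most
$\eta+o(1)$. By (\ref{cos}), $|\Delta_1|\ge a_0/10$ at that time, provided
$\eta$ is small and $T$ is large.

We may replace the forcing in these two steps by a smooth one that obeys the
same bound, vanishes near the endpoints, and is so close in $L^1$ that
$|\Delta_1|\ge a_0/12$ still holds. Repeat the construction indefinitely, with
$\epsilon'=2^{-j}\epsilon$ in the $j$th round. This proves Result 4, with
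$a=a_0/12$.

These results justify the reduction to $M$ for distributions with corners,
jumps or integrable singularities, and they say how long the transient can
last. For a uniform distribution on an interval, for example, $E(t)$ is of
exact order $1/t$. Result 3 also shows that analyticity in a strip, the kind
of hypothesis made in OHA, is what exponential attraction requires. Results 1
and 2 and the upper bound in (\ref{rate}) hold for every $H$, so they apply to
all the self-consistent models of Ref.~\cite{OA1}. As there, the solution on
$M$ is driven by the same $H$ as the true solution. Result 4 concerns
prescribed forcing, and does not assert failure in any particular autonomous
model.

Finally, phase mixing of the free oscillators does not guarantee attraction.
If $g$ is flat in measure, then
$g(I_{x,\rho/2})/g(I_{x,\rho})\to\frac12$ in measure. These ratios never
exceed $1$. Multiplying them shows that, for each $\epsilon>0$,
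$g(I_{x,2^{-k}})\le2^{-(1-\epsilon)k}$ outside a set whose $g$-measure tends
to zero. Such a $g$ gives no weight to any set of box dimension less than one.
Thus Result 4 applies to every distribution carried by such a set. For each
$b<\frac12$, this includes distributions with
$\int e^{i\omega t}dg=O(t^{-b})$, namely Brownian images of Cantor measures
(Chapter 17 of \cite{Kah}). For $b>\frac12$, on the other hand, this decay
gives $g$ a square integrable density, and Result 1 applies. Our sufficient
condition and our necessary condition differ only in whether $\kappa\to0$
almost everywhere or in measure. We have not settled the case of distributions
for which the second holds but the first does not.

\end{document}
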